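# A Grammar-Based Self-Index Without Bookmarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S[1..n]$ have a straight-line program with $r$ rules and an LZ77 parse with $z$ phrases. Gagie, Gawrychowski, Kärkkäinen, Nekrich and Puglisi gave a self-index for $S$ that takes $O(r+z\log\log n)$ words and lists the occurrences of a pattern of length $m$ in $O(m^2+\mathrm{occ}\log\log n)$ time. The core of their proof is a "bookmark" structure that extracts text around LZ77 phrase boundaries. We replace it by two elementary observations. First, the boundaries can be rounded so that every phrase is a nonterminal. Second, a prefix search among nonterminals can be verified from the answer for a shorter suffix of the pattern. The same observations give their second bound, $O(m\log m+\mathrm{occ}\log\log n)$, without its balance hypothesis and without error probability.

## 1. Results and previous work

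A *self-index* for $S[1..n]$ supports two queries: extract a substring of $S$, and list the $\mathrm{occ}$ occurrences of a pattern $P[1..m]$. We are given a straight-line program (SLP) for $S$ with $r$ rules, and $z$ is the number of phrases in the LZ77 parse of $S$.

**Theorem 1.** *There is a self-index of $O(r+z\log\log z)$ words that extracts any substring of length $\ell$ in $O(\ell+\log n)$ time and lists the occurrences of any pattern in $O(m^2+\mathrm{occ}\log\log n)$ time.*

**Theorem 2.** *With the same space and extraction time, the search time can be reduced to $O(m\log m+\mathrm{occ}\log\log n)$.*

Both theorems hold for every SLP. The times are worst-case and the answers are always correct. Since $z\le n$, Theorem 1 implies the main theorem of Gagie et al. [1, Theorem 3]. Theorem 2 implies their second theorem [1, Theorem 7], which assumes a height- or weight-balanced SLP and allows a small probability of a faulty index. As in [1], we do not optimize construction time.

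### Previous proofs

The proof in [1] follows the LZ77 indexing scheme of Kärkkäinen and Ukkonen [3] and Kreft and Navarro [4]. That scheme makes about $2m$ blind trie searches and verifies each by extracting text at a phrase boundary. The difficulty is to extract in linear time, with no additive overhead. A position that supports this is called a *bookmark*.

To build bookmarks, [1] deletes the letters far from all boundaries and bounds the LZ77 size of the remaining string. It then builds a balanced SLP for that string by Rytter's algorithm [5], and stores shortcuts into its parse tree at $\log^* n$ scales.

Block graphs [20] are another way to extract from specified positions. Cording, Gawrychowski and Weimann [6] later stored $b$ bookmarks in any SLP using $O((r+b)\max\{1,\log^*r-\log^*(r/b+b/r)\})$ words. With their structure, the argument of [1] already gives the bounds of Theorem 1. Every proof I know of goes through a bookmark structure.

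Later indexes have other trade-offs and do not imply the theorems of [1]:

| Source | Words | Search time |
|---|---|---|
| [7] | $O(r)$ | $O(m^2+(m+\mathrm{occ})\log^\epsilon r)$ |
| [8] | $O(r)$ | $O(m\log n+\mathrm{occ}\log^\epsilon n)$ |
| [2], constant alphabet | $O(z\log(n/z))$ | $O(m\log m+\mathrm{occ}\log\log n)$ |
| [9], constant alphabet | $O(z\log(n/z)\log\log z)$ | $O(m+\mathrm{occ}\log\log n)$ |

Rebalancing does not remove the hypothesis of [1, Theorem 7]. Height $O(\log n)$ costs only a constant factor in size [10], but height- or weight-balance at every node can cost a factor $\Omega(\log n)$ [11].

### What is new

The main contribution is a proof of Theorem 1 that needs no bookmarks. It has two new steps.

1. **Move the boundaries** (Lemma 1). At the cost of doubling their number, the phrases become nonterminals.
2. **Verify against the shortest candidate** (Lemma 2). Its rule reduces the check to one full expansion and one answer already computed.

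The search reads text only by expanding whole nonterminals, using the obvious recursion. There is no auxiliary string, balancing, hierarchy of scales or level-ancestor structure. Sections 3–5 contain the entire proof, including the classical indexing scheme.

Section 6 proves Theorem 2. To my knowledge, it has not been stated before for arbitrary SLPs.

## 2. Conventions and tools

We use the word RAM with $\Theta(\log n)$-bit words. Letters are positive integers that fit in a word, and $\log x$ means $\max(1,\log_2x)$.

An SLP is an acyclic set of rules, one per nonterminal, each of the form $X\to c$ for a letter $c$ or $X\to YZ$. We also write $X$ for the string that $X$ derives, and we store its length $|X|$. Rules not used in deriving $S$ are deleted from the given SLP.

Call a fragment $S[a..b]$ **copyable** if $a=b$ or $S[a..b-1]$ also occurs starting before position $a$. A nonempty subfragment of a copyable fragment is copyable. All we use about LZ77 is that it cuts $S$ into $z$ copyable fragments. This holds with or without self-references.

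We use three general-purpose tools.

* **Dictionaries** [14]. A static dictionary on $N$ keys of $O(1)$ words each takes $O(N)$ words and answers lookups in $O(1)$ worst-case time.
* **Range reporting** [15, Theorem 2.1]. A set of $N$ labelled points in rank space can be stored in $O(N\log\log N)$ words so that the $t$ points in a query rectangle are reported in $O((1+t)\log\log N)$ time. For $N\le n$ points in $[1..n]^2$, repetitions allowed, reduction to rank space by y-fast tries [16] gives $O((1+t)\log\log n)$ time.
* **Random access** [17]. An SLP for $S$ with $r$ rules can be stored in $O(r)$ words so that any substring of length $\ell$ is extracted in $O(\ell+\log n)$ time.

The proof in [1] uses the same range-reporting and random-access results. As there, random access provides the extraction query. Our search never uses it, and from now on we discuss only searching.

## 3. Rounding the LZ77 parse to the grammar

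**Lemma 1.** *$S$ can be cut into $k\le 2z$ copyable fragments $F_1,\dots,F_k$ such that, after at most $r$ rules are added to the SLP, each $F_j$ is derived by a nonterminal.*

*Proof.* Following Rytter [5], traverse the parse tree depth-first from left to right, descending into a nonterminal only if its rule is binary and it is met for the first time. The visited tree has at most $r$ internal nodes, so its leaves cut $S$ into at most $r+1$ *pieces*. Each piece is derived by a nonterminal. Each is a single letter or has an earlier occurrence, so it is copyable.

Let $C$ be the set of piece boundaries, including both ends of $S$. Round every LZ77 boundary, including both ends, down and up to the nearest element of $C$. Cut $S$ at all the rounded positions. This gives at most $2z$ fragments. Let $F$ be one of them.

* If no LZ77 boundary lies strictly inside $F$, then $F$ is contained in an LZ77 phrase.
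* If one does, its two roundings are cuts that lie within $F$, because the ends of $F$ belong to $C$. They must therefore be the two ends of $F$, so $F$ is a single piece.

In both cases $F$ is copyable. Finally, $F$ is a concatenation of some number $s$ of pieces, so $s-1$ new rules derive it. In total this is at most $r$ rules. ∎

## 4. A prefix search that verifies itself

Number the nonterminals of an SLP in lexicographic order of their strings, breaking ties arbitrarily. The nonterminals that start with a string $Q$ form an interval $I(Q)$.

**Lemma 2.** *An SLP with $g$ rules can be stored in $O(g)$ words so that, given $P[1..m]$, all the intervals $I(P[i..m])$, $1\le i\le m$, are computed in $O(m^2)$ total time.*

*Proof.* Build the compact trie of the nonterminals' strings, with an explicit node wherever one of them ends. It has $O(g)$ nodes. Edge labels are not stored. A node $v$ stores:

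* its string depth $d(v)$;
* a dictionary of its children, keyed by the first letters of the edges;
* the interval $I_v$ of nonterminals that end in its subtree;
* a **shortest** nonterminal $X_v\in I_v$.

If $I(Q)\neq\emptyset$, the *locus* of $Q$ is the highest node $v$ whose string starts with $Q$, and then $I(Q)=I_v$.

For $i=m,m-1,\dots,1$, put $Q=P[i..m]$ and compute an interval $J_i$ as follows.

> **Guess.** Start with $v$ at the root. While $d(v)<|Q|$, move to the child for the letter $Q[d(v)+1]$. Reject if there is none.
>
> **Verify.** If $i=m$, accept. Otherwise accept if and only if $X_v$ has a rule $X_v\to YZ$ such that
>
> (a) $Y$ is a proper prefix of $Q$, and
>
> (b) $Z\in J_{i+|Y|}$.
>
> Set $J_i=I_v$ on acceptance and $J_i=\emptyset$ on rejection.

We show that $J_i=I(Q)$ by downward induction. For $i=m$, the guess reads the only letter of $Q$, so it is exact. Let $i<m$.

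If we accept, then (a), (b) and the induction hypothesis show that $YZ$ starts with $Q$. So we reject whenever $I(Q)=\emptyset$, whichever node was guessed.

Now suppose $I(Q)\ne\emptyset$. The guess reaches the locus $v$ of $Q$. Since $X_v$ starts with $Q$ and $|Q|\ge2$, its rule is binary, say $X_v\to YZ$. If $|Y|\ge|Q|$, then $Y$ would be a member of $I(Q)=I_v$ shorter than $X_v$. Hence $Y$ is a proper prefix of $Q$, and $Z$ starts with the rest of $Q$. So (a) and (b) hold, and $J_i=I_v=I(Q)$.

The guess takes $O(m)$ time and (b) takes $O(1)$. For (a), first check that $|Y|<|Q|$, then expand $Y$ completely and compare. The parse tree of $Y$ has $O(|Y|)$ nodes whatever its shape, so this takes $O(m)$ time. ∎

The bound in Lemma 2 also follows from real-time extraction of prefixes of nonterminals [12, 7]. The proof above avoids that structure, and Section 6 speeds it up. Its recursion is similar in spirit to the fast links of linear-size suffix tries [13].

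## 5. Proof of Theorem 1

From now on, *phrases* are the fragments $F_j$ of Lemma 1, and $b_j$ is the last position of $F_j$. Let $\lambda=\lceil\log\log z\rceil$. Call a position $p$ in $F_j$ *late* if $b_j-p<\lambda$.

**The grammar.** Extend the SLP of Lemma 1 to derive $S[p..n]$ whenever $p$ starts a phrase or is late. Working from right to left, at most one new rule is needed for each such $p$.

* If $p$ starts $F_j$, use $F_j\cdot S[b_j+1..n]$.
* Otherwise use $S[p]\cdot S[p+1..n]$. Here $p+1$ is late, starts a phrase, or equals $n+1$.

When the second factor is empty, no rule is needed. The resulting SLP $G$ has $O(r+z\lambda)$ rules, and all its nonterminals derive substrings of $S$.

Apply Lemma 2 to $G$ and to its mirror image, in which every right-hand side is reversed. Query these with $P$ and its reverse, respectively. In $O(m^2)$ time we obtain, for every $i$, the interval of nonterminals that start with $P[i..m]$ and the interval of those that end with $P[1..i]$. For any fixed list of nonterminals sorted in the corresponding order, a table of prefix counts converts such an interval into a range of the list in $O(1)$ time. We use three such lists below.

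As in [3], call an occurrence *primary* if it contains some $b_j$, and *secondary* otherwise.

**Primary occurrences when $m\le\lambda$.** Every primary occurrence starts at a late position. Keep the sorted list of suffixes that start at late positions, much as in [9]. The range for $P$ has at most $\mathrm{occ}$ entries. Store with each entry the end of its phrase, and report those whose occurrence reaches that end. This takes $O(1+\mathrm{occ})$ time.

**Primary occurrences when $m>\lambda$.** Sort the $k$ reversed phrases, and sort the $k$ suffixes $S[b_j..n]$. For each $j$, store a point labelled $b_j$ whose coordinates are the ranks of reversed $F_j$ and of $S[b_j..n]$. For $1\le i\le m$, the conditions

$$F_j\text{ ends with }P[1..i],\qquad S[b_j..n]\text{ starts with }P[i..m]$$

define a rectangle $R_i$, whose sides we have computed. They say exactly that $P$ occurs at position $b_j-i+1$ and that this position lies in $F_j$. So, for any $m$, querying $R_1,\dots,R_m$ reports each primary occurrence exactly once. For $m>\lambda$ the time is

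$$O((m+\mathrm{occ})\lambda)=O(m^2+\mathrm{occ}\log\log z).$$

**Secondary occurrences.** For each phrase $S[a..b]$ with $a<b$, copyability gives a shift $\delta>0$ with $S[a-\delta..b-1-\delta]=S[a..b-1]$. In a second range-reporting structure, store the point $(a-\delta,\,b-1-\delta)$ with label $\delta$.

Whenever an occurrence is found, say at $p$, query $[1..p]\times[p+m-1..n]$. Each reported label $\delta$ gives a secondary occurrence at $p+\delta$, which is processed in the same way.

Conversely, a secondary occurrence at $p'$ lies inside $S[a..b-1]$ for exactly one phrase. It is therefore generated by exactly one occurrence, the one at $p'-\delta<p'$. By induction on position, every occurrence is found exactly once. There are $\mathrm{occ}$ queries and at most $\mathrm{occ}$ reported points, so this takes $O(\mathrm{occ}\log\log n)$ time.

**Space.** The grammars, tries, lists and tables take $O(r+z\lambda)$ words. The two range-reporting structures take $O(z\log\log z)$ words, and random access takes $O(r)$. This proves Theorem 1. ∎

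## 6. Proof of Theorem 2

Two costs in Section 5 can exceed the new bound: Lemma 2, and the queries to empty rectangles $R_i$. We reduce them in turn.

### 6.1 Faster prefix search

**Lemma 3.** *Suppose all nonterminals in Lemma 2 derive substrings of $S$. With $O(g)$ words and $O(m\log m)$ time, we can either compute all the intervals $I(P[i..m])$ or correctly conclude that $P$ does not occur in $S$.*

*Proof.* We run the same algorithm with Karp–Rabin fingerprints [18]. Fix a prime $q=n^{O(1)}$ larger than $2n^5$ and than every letter, and let

$$\varphi(U)=\sum_j U[j]\,x^{j-1}\bmod q .$$

Letters are nonzero, so distinct substrings of $S$ give distinct polynomials in $x$, of degree less than $n$. There are fewer than $n^4$ pairs of substrings. Hence at least half of the values of $x$ make $\varphi$ injective on the substrings of $S$. Fix one such value.

Given $P$, compute the powers $x^0,\dots,x^m$ and the fingerprints of all suffixes of $P$ in $O(m)$ time. Then each value

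$$\varphi(P[i..j])=\big(\varphi(P[i..m])-x^{j-i+1}\varphi(P[j+1..m])\big)\bmod q$$

takes $O(1)$ time. The case $i=m$ of the algorithm is unchanged. For $i<m$ we change both steps.

**Verify in $O(1)$ time.** Store the fingerprint of every nonterminal. In (a), compare $\varphi(Y)$ with $\varphi(Q[1..|Y|])$ instead of expanding $Y$.

**Guess in $O(\log m)$ time.** We use the fat binary search of Belazzougui, Boldi, Pagh and Vigna [19], and include its proof. The *span* of a non-root node $w$ is the integer interval $(d(\mathrm{parent}(w)),d(w)]$. It contains a unique number divisible by the highest power of two. The prefix of $w$'s string of that length is the *handle* of $w$. Handles are distinct substrings of $S$, so we can store a dictionary from their fingerprints to their nodes.

> Start with $u$ at the root. For $t=\lfloor\log m\rfloor,\dots,0$, let $f$ be the least multiple of $2^t$ greater than $d(u)$. If $f\le|Q|$ and $\varphi(Q[1..f])$ is in the dictionary, move $u$ to its node.
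>
> Finally, if $d(u)<|Q|$, move to the child for $Q[d(u)+1]$, rejecting if there is none.

Suppose $Q$ has a locus $v$, with parent $v'$. Then $Q$ occurs in $S$, so all lookups are exact and $u$ only moves down the path to $v$. We claim that after round $t$, the interval $(d(u),d(v')]$ contains no multiple of $2^t$.

Before round $t$ it contains no multiple of $2^{t+1}$; initially this is because $d(v')<m$. So it contains at most one multiple of $2^t$. If there is one, it is $f$. The interval is a union of spans of nodes on the path, so $f$ is the handle length of the node whose span contains it. The lookup therefore succeeds and makes $d(u)\ge f$, which proves the claim. After round $0$ we have $u\in\{v',v\}$, so the guess ends at $v$.

The proof of Lemma 2 now gives:

> $(*)$ If $P[i..m]$ occurs in $S$, then all fingerprint comparisons made for $J_i,\dots,J_m$ are exact, and these intervals are correct.

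In particular, an empty $J_i$ is always correct, because $I(P[i..m])\neq\emptyset$ implies that $P[i..m]$ occurs in $S$.

**Removing errors.** As in [2], it is enough to check the longest accepted suffix. Let $i$ be least with $J_i\ne\emptyset$. If there is no such $i$, we are done. The successful tests (b) define a chain of accepted indices $i\to i+|Y|\to\cdots\to m$. Redo the tests (a) along this chain by full expansion. The lengths $|Y|$ sum to $m-i$, so this takes $O(m)$ time.

If a test fails, a fingerprint comparison was wrong, and by $(*)$ the pattern does not occur in $S$.

Otherwise, $P[j..m]$ occurs in $S$ for every $j$ in the chain, by induction from the right. This is clear for $j=m$. If it holds for $j+|Y|$, then $J_{j+|Y|}$ is correct by $(*)$, so $P[j..m]$ is a prefix of $YZ$. Thus $P[i..m]$ occurs in $S$, and $J_i,\dots,J_m$ are correct. The other intervals are empty, hence also correct. ∎

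Use Lemma 3 in place of Lemma 2. For the mirror grammar, apply it to the reverse of $S$.

### 6.2 Skipping empty rectangles

Let $\mu=\lfloor(\log z)^{1/5}\rfloor$. If $m\le\lambda$, no rectangle $R_i$ is queried. If $m>\mu$, then $\lambda=O(\log m)$, and we can afford to query all $m$ of them. It remains to treat $\lambda<m\le\mu$. As in [1], we precompute which rectangles are nonempty, but we store the answers in a hash table.

The leftmost occurrence of any substring is primary. So $S$ has $K\le k\mu^2$ distinct substrings of length at most $\mu$. Give each a $\mu$-bit *mask* marking the $i$ for which its rectangle $R_i$ is nonempty.

Store the masks by two-level hashing [14] on the fingerprints, without storing the keys. A universal hash function into $k$ buckets gives bucket sizes $s_j$ with

$$\mathbb E\sum_j s_j^2\le K+K^2/k\le 2k\mu^4 .$$

Fix a function that meets this bound. Map bucket $j$ injectively into $s_j^2$ cells of $\mu$ bits each, using a second universal hash function. The functions and bucket pointers take $O(k)$ words. The cells take at most $2k\mu^5\le2k\log z$ bits. The total is $O(z)$ words.

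Given $P$, fetch the mask at $\varphi(P)$, taking it to be zero if the bucket is empty. Query the marked rectangles among $R_1,\dots,R_m$, and stop as soon as one is empty.

* If $P$ occurs in $S$, the mask is correct. Every query reports an occurrence, so the time is $O(m+\mathrm{occ}\cdot\lambda)$.
* If $P$ does not occur, the mask is arbitrary but every rectangle is empty. At most one query is made, so the time is $O(m+\lambda)=O(m)$.

Secondary occurrences are found as before. The value $x$ and all hash functions are chosen and checked during construction, so every query is answered correctly within the stated time. This proves Theorem 2. ∎
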